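\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Op}{\mathop{\rm Op}}
\begin{document}
\title{Proof of a Pseudogap in the $\nu=1/2$ Bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper bound is derived for the electron density of states of a clean quantum Hall bilayer with $\nu=1/2$ in each layer, starting from the lowest Landau level Coulomb Hamiltonian. Reflection positivity controls the static charge response, and a complex gauge transformation turns this into a bound on the Green's function. At every layer separation $d$, the spectral weight within $\omega$ of the chemical potential is proved to be at most $C\exp(-c\sqrt{E_d/\omega})$ at zero temperature, where $E_d=e^2/\epsilon(\ell+d)$. The bound extends to finite temperature, to unequal layer densities, and to any interlayer hopping. No assumption is made about the ground state, and no disorder is needed.
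\end{abstract}
\maketitle

The current between two partially filled Landau levels is strongly suppressed at low bias. This is so even at $\nu=1/2$, where transport within a layer is metallic \cite{eis}. Lidsky \cite{lidsky} calculated the physical electron Green's function at this filling by expanding about the Chern-Simons Fermi liquid \cite{hlr}. He found logarithmic corrections to metallic behavior and no gap. He left open whether the expansion fails or the observed suppression comes from disorder in the barrier.

Other theories favor the first explanation. He, Platzman and Halperin \cite{he} obtained a spectral function $\exp(-\omega_0/\omega)$ from an x-ray edge model, and Kim and Wen \cite{kw} found the same form from a monopole saddle point. The underlying picture of a slowly spreading charge was developed in \cite{ls,csl}. A pseudogap also results if the layer is modelled as a crystal \cite{jk} or as an elastic medium, for which Conti and Vignale \cite{cv} found $\omega^{-5/4}\exp(-\gamma/\sqrt{\omega})$. Each of these theories assumes a ground state and treats its fluctuations harmonically or semiclassically, without a bound on the error. The form of the decay is still described as controversial \cite{ns}. For two coupled layers there is the further complication that the ground state changes with their separation $d$. At small $d$ it is an exciton condensate \cite{spielman}. At large $d$ an Eliashberg calculation predicts pairing, with a gap of order $1/d^2$ up to logarithms \cite{bmn}.

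Here we prove that the microscopic Hamiltonian of the bilayer has a pseudogap at every $d$. We know of no earlier proof for clean half-filled layers at any $d>0$. The interlayer repulsion, which was dropped in \cite{lidsky}, is what makes a proof possible. We will see that the total charge in a smooth window of radius $R$ has a susceptibility of order $R$ at most, while its double commutator with the Hamiltonian is of order $R^{-2}$ at most. An added electron therefore costs Coulomb energy as long as it stays in the window, and it can leave only slowly.

Several of our tools are borrowed. The susceptibility bound adapts Lieb's reflection positivity \cite{lieb} and the Gaussian domination of \cite{dls,fp,kk}; related positivity is used in simulations of half-filled Landau levels \cite{ipp}. The small double commutator is a local, nonlinear form of the $q^4$ sum rule of Girvin, MacDonald and Platzman \cite{gmp}. Such sum rules also underlie the Mermin-Wagner theorems for dipole conserving systems \cite{ks,fsw}. The complex gauge transformation is that of \cite{ms,kt}, here made to depend on imaginary time.

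\section{Green's Function of the Bilayer}

We set $\hbar=k_B=1$ and take the magnetic length $\ell$ and the energy $e^2/\epsilon\ell$ as units. Two spin polarized layers occupy a square torus of side $L\ge20$, with $N_\phi=L^2/2\pi$ orbitals each. Wave vectors run over $(2\pi/L){\bf Z}^2$. The projection of $e^{iq\cdot r}$ onto the lowest Landau level is $e^{-q^2/4}U_q$, where the unitary matrices $U_q$ obey
\be
U_qU_k=e^{iq\wedge k/2}U_{q+k},\qquad U_q^\dag=U_{-q}.
\ee
The trace of $U_q$ vanishes unless $q\in L{\bf Z}^2$, in which case $U_q$ is a multiple of the identity. For a one-particle matrix $X$ and a layer $j$, let
\be
\hat X_j=\sum_{mn}X_{mn}\left(c^\dag_{jm}c_{jn}-\tfrac12\delta_{mn}\right).
\ee
The guiding center densities are $\rho_j(q)=(\hat U_q)_j$ and $\rho_\pm=\rho_1\pm\rho_2$. The Hamiltonian, acting on the whole Fock space, is
\be
H=\frac1{2L^2}\sum_{q}\sum_{ij}v_{ij}(q)e^{-q^2/2}\rho_i(q)\rho_j(-q)
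-t\sum_m(c^\dag_{1m}c_{2m}+{\rm h.c.})-\mu\rho_-(0),
\label{eq:H}
\ee
with $v_{11}=v_{22}=2\pi/q$ and $v_{12}=v_{21}=2\pi e^{-qd}/q$ for $q\ne0$. The $q=0$ terms are charging energies. They may be zero, and we require only $v_{11}(0)=v_{22}(0)$ and $v_{12}(0)=v_{21}(0)\ge0$. The hopping $t$ and the layer bias $\mu$ are arbitrary real numbers.

Apart from a constant, (\ref{eq:H}) is the normal ordered Coulomb Hamiltonian with the chemical potential at the particle-hole symmetric point. The mean total filling is therefore one. For $\mu=0$ each layer has $\nu=1/2$.

Let $\psi^\dag=c^\dag(g)$ create an electron in either layer at a point $x_0$. Here $g$ is the projection of a position eigenstate, so that
\be
|g\rangle\langle g|=\Pi_{x_0},\qquad \Pi_x=L^{-2}\sum_qe^{-q^2/4}e^{-iq\cdot x}U_q .
\label{eq:Pi}
\ee
With $\beta=1/T$ and $Z=\Tr e^{-\beta H}$, the electron Green's function and its spectral function $A$ are related by
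\be
G^+(\tau)=Z^{-1}\Tr\left[e^{-(\beta-\tau)H}\psi\,e^{-\tau H}\psi^\dag\right]
=\int dE\,\frac{A(E)e^{-E\tau}}{1+e^{-\beta E}} .
\label{eq:G}
\ee
The hole function $G^-$ has $\psi$ and $\psi^\dag$ exchanged, and $A(E)$ replaced by $A(-E)$.

Put $a=1+d$, so that $E_d=1/a$. Throughout, $C$ and $c$, with or without subscripts, are positive numerical constants. They do not depend on $L$, $d$, $t$, $\mu$, $T$, $x_0$ or the charging energies. We will prove that, for $0\le\tau\le\beta/2$,
\be
G^\pm(\tau)\le C\exp\left[-c\min\left\{(E_d\tau)^{1/3},\,(L/a)^{1/2}\right\}\right],
\label{eq:main1}
\ee
and that the integrated density of states obeys
\be
N(\omega)\equiv\int_{-\omega}^{\omega}A(E)\,dE\le
C\exp\left[-c\min\left\{\Big(\frac{E_d}{\omega}\Big)^{1/2},\Big(\frac{E_d}{T}\Big)^{1/3},\Big(\frac La\Big)^{1/2}\right\}\right].
\label{eq:main2}
\ee
Furthermore, if $P_\omega$ projects onto all eigenstates within $\omega$ of the lowest energy of $H$, then
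\be
\|P_\omega\psi^\dag P_\omega\|\le C\exp\left[-c\min\left\{(E_d/\omega)^{1/2},\,(L/a)^{1/2}\right\}\right].
\label{eq:main3}
\ee
The last bound covers each ground state separately, and also tunnelling from any low lying excited state. In all three bounds the term containing $L$ drops out in the thermodynamic limit.

\section{Static Response}

Fix a smooth radial function $0\le\varphi(q)\le1$ which equals one for $|q|\le1$ and vanishes for $|q|\ge2$. We define smoothed densities
\be
n^\pm_\kappa(x)=L^{-2}\sum_{q\ne0}\varphi(q/\kappa)e^{-iq\cdot x}\rho_\pm(q).
\ee
The excess charge in a window of radius $R\ge a$ about $x_0$ is
\be
Q=R^2n^+_{1/R}(x_0)=\hat\Theta_1+\hat\Theta_2,\qquad
\Theta=\sum_{k\ne0}\theta_kU_k,\qquad \theta_k=\frac{R^2}{L^2}\varphi(kR)e^{-ik\cdot x_0}.
\ee
Notice that $\sum_{k\neq0}|\theta_k|\le C$, and that $Q=0$ if $R>L/\pi$. For any density matrix $\sigma$, with entropy $S(\sigma)$, the free energy above equilibrium is
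\be
\Phi(\sigma)=\langle H\rangle_\sigma-TS(\sigma)+T\ln Z\ \ge0 .
\ee
In this section we show that, for every real $h$,
\be
\Phi(\sigma)\ge h\langle Q\rangle_\sigma-\tfrac12\chi h^2,\qquad \chi=C_0R .
\label{eq:static}
\ee

Following Lieb \cite{lieb}, we represent a state of the bilayer by a matrix $W$ on the Fock space of one layer, with inner product $\Tr W^\dag W'$. Let ${\cal P}$ be the fermion parity of that space, and set
\be
c_{1m}W=c_mW,\qquad c_{2m}W={\cal P}W{\cal P}c_m .
\ee
Then $c^\dag_{2m}W={\cal P}Wc_m^\dag{\cal P}$, and the canonical anticommutation relations hold. Direct substitution gives
\be
\hat X_1W=\hat XW,\qquad \hat X_2W=-W\hat X,\qquad
c^\dag_{1m}c_{2m}W=(c_m^\dag{\cal P})W(c_m^\dag{\cal P})^\dag .
\label{eq:rep}
\ee
We may take $t\ge0$, by changing the sign of $c_2$ if necessary.

Now write $H=H_1+H_2+H_t+\frac12\sum_\alpha D_\alpha^2$. The term $H_t$ is the hopping. The term $H_j$ contains the bias and the interaction $v_{11}-v_{12}$ within layer $j$. By (\ref{eq:rep}), $(H_1+H_2)W=H_0W+WH_0$ with a Hermitian $H_0$. The remainder is
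\be
\frac12\sum_\alpha D_\alpha^2=\frac1{2L^2}\sum_qv_{12}(q)e^{-q^2/2}\rho_+(q)\rho_+(-q).
\ee
Since $v_{12}\ge0$, each $D_\alpha$ is a real multiple of the Hermitian or anti-Hermitian part of some $\rho_+(q)$, the latter divided by $i$. It acts on $W$ as the commutator with a Hermitian matrix. The sum converges in norm, so it may be truncated and the limit taken at the end.

Replace $D_\alpha$ by $D_\alpha-h_\alpha$, with $h_\alpha$ real, and apply the Trotter formula to the partition function. In each step of length $\varepsilon$ we use
\be
e^{-\varepsilon(D_\alpha-h_\alpha)^2/2}=\int\frac{dy}{\sqrt{2\pi}}\,e^{-y^2/2}\,
e^{-i\sqrt\varepsilon yh_\alpha}\,e^{i\sqrt\varepsilon yD_\alpha}.
\ee
The operators $e^{i\sqrt\varepsilon yD_\alpha}$ and $e^{-\varepsilon(H_1+H_2)}$ are maps of the form $W\to XWX^\dag$. By (\ref{eq:rep}), $e^{-\varepsilon H_t}$ is a sum of such maps with nonnegative coefficients. The form is preserved under composition, and such a map has trace $|\Tr X|^2\ge0$. Thus the $h_\alpha$ only attach phases to nonnegative terms, and the shift cannot increase $Z$.

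We can write $Q=\sum_\alpha f_\alpha D_\alpha$, where
\be
\sum_\alpha f_\alpha^2=\frac1{L^2}\sum_{k\ne0}\frac{R^4\varphi(kR)^2e^{k^2/2}}{v_{12}(k)}\le C_0R .
\ee
Here we used $|k|\le2/R$ and $R\ge a$. Choosing $h_\alpha=hf_\alpha$ gives $\Tr e^{-\beta(H-hQ+\chi h^2/2)}\le Z$. The Gibbs variational principle then yields (\ref{eq:static}).

\section{The Double Commutator}

Next we estimate how fast $H$ can change $Q$. Because of the long range of the interaction, the answer depends on the density fluctuations at long wavelengths, as it does in classical Coulomb gases \cite{lebser}. We keep track of them by a constant which will be bounded in the next section. Let $B(\sigma)=1+a\Phi(\sigma)$, and let $\Gamma$ be the smallest number, not less than one, such that
\be
\langle n^+_\kappa(x)^2\rangle_\sigma\le\Gamma(\kappa a)^2B(\sigma)
\qquad\mbox{for all $\kappa\le1/a$, all $x$ and all $\sigma$.}
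\label{eq:Gamma}
\ee
It is finite, since $n^+_\kappa=0$ for $\kappa<\pi/L$. We will show that, for $R\ge a$ and real $|\lambda|\le c_0R$,
\be
\left|\left\langle e^{\lambda Q}[Q,[Q,H]]e^{-\lambda Q}\right\rangle_\sigma\right|\le C_1\Gamma\,\frac a{R^2}\,B(\sigma).
\label{eq:comm}
\ee
We may assume $R\le L$ and, since the estimates are unaffected by a translation, $x_0=0$.

First we collect some facts about Fourier sums. We say that a smooth $f(q)$ has size $\Lambda$ on the scale $\kappa$ if it vanishes for $|q|>6\kappa$ and its derivatives of each order $n\ge0$ are bounded by $C_n\Lambda\kappa^{-n}$. Poisson summation and four integrations by parts give
\be
\Big|L^{-2}\sum_qf(q)e^{iq\cdot x}\Big|\le C\Lambda\zeta_\kappa(x),\qquad
\zeta_\kappa(x)=\sum_{n\in{\bf Z}^2}\frac{\kappa^2}{(1+\kappa^2|x+Ln|^2)^2}.
\label{eq:poisson}
\ee
The integral of $\zeta_\kappa$ over the torus is $\pi$, and $\zeta_\kappa\le C\kappa^2$ if $\kappa L\ge1$. For a function of several wave vectors, each with its own scale, the bound is the corresponding product.

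A function $b(x)=\sum b_qe^{iq\cdot x}$ has bandwidth $\kappa$ if $b_q=0$ for $|q|>\kappa$. Let $\Op(b)=\sum b_qU_q$. We write $\|\cdot\|_1$ for the $L^1$ norm of a function and for the trace norm of a matrix. For $b$ of bandwidth $\kappa$,
\be
\|\nabla b\|_1\le C\kappa\|b\|_1,\qquad \|\Op(b)\|_1\le C(1+\kappa)^2\|b\|_1 .
\label{eq:bern}
\ee
The first is Bernstein's inequality, and follows from (\ref{eq:poisson}) with $f=iq\varphi(q/\kappa)$. For the second, take a smooth partition of unity $\sum_nf(q-q_n)=1$, where the $q_n$ form a square sublattice of wave vectors with spacing between 1 and 2. By (\ref{eq:Pi}), the $n$th part of $\Op(b)$ is $U_{q_n}\int d^2x\,b_n(x)\Pi_x$, with
\be
b_n(x)=\sum_pb_{q_n+p}\,e^{-iq_n\wedge p/2}f(p)e^{p^2/4}e^{ip\cdot x}.
\ee
This function is obtained from $b$ by a modulation, a translation, and convolution with a function of bounded $L^1$ norm. Hence $\|b_n\|_1\le C\|b\|_1$. Since $\|\Pi_x\|_1=\tr\Pi_x\le C$ and at most $C(1+\kappa)^2$ parts are nonzero, (\ref{eq:bern}) follows.

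For Hermitian $X$ we have $\|\hat X_j\|\le\frac12\|X\|_1$. Therefore
\be
\|n_\kappa^\pm(x)\|\le C(1+\kappa)^2 .
\label{eq:pauli}
\ee
Together with (\ref{eq:Gamma}), this gives $\langle n^\pm_\kappa(x)^2\rangle_\sigma\le C\Gamma m_\pm(\kappa)^2B(\sigma)$ for all $\kappa$, where
\be
m_+(\kappa)=\min(\kappa a,1)(1+\kappa)^2,\qquad m_-(\kappa)=(1+\kappa)^2 .
\ee
Both weights are increasing and satisfy
\be
m(6\kappa)\le Cm(\kappa),\qquad
\frac{m(\kappa')}{\kappa'}\le C\frac{m(\kappa)}{\kappa}\quad\mbox{for $\kappa\le\kappa'\le\kappa+6$.}
\label{eq:weights}
\ee

To a kernel $K(x,y)=\sum K_{qq'}e^{iq\cdot x+iq'\cdot y}$ we associate the operator $O_\pm[K]=\sum K_{qq'}\rho_\pm(q)\rho_\pm(q')$. Suppose that $K$ has bandwidths $\kappa_1,\kappa_2$ and no term with $q=0$ or $q'=0$. Then $O_\pm[K]=\int\!\!\int K(x,y)n^\pm_{\kappa_1}(x)n^\pm_{\kappa_2}(y)$, and the Schwarz inequality gives
\be
|\langle O_\pm[K]\rangle_\sigma|\le C\Gamma B(\sigma)\|K\|_*,\qquad
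\|K\|_*\equiv m_\pm(\kappa_1)m_\pm(\kappa_2)\|K\|_1 .
\label{eq:bilinear}
\ee

Now let us take commutators. With $s(k,q)=\sin(k\wedge q/2)$, define
\be
\delta e^{iq\cdot x}=2i\sum_k\theta_k\,s(k,q)\,e^{i(q+k)\cdot x}.
\ee
Then $[\Theta,\Op(b)]=\Op(\delta b)$ and $[Q,O_\pm[K]]=O_\pm[(\delta_x+\delta_y)K]$. The map $\delta$ annihilates constants and never produces one. It raises the bandwidth by at most $2/R$. In real space,
\be
\delta b(x)=\sum_k\theta_ke^{ik\cdot x}\left[b(x+k^\perp/2)-b(x-k^\perp/2)\right],
\ee
where $k^\perp\cdot q=k\wedge q$. By (\ref{eq:bern}), $\|\delta b\|_1\le C\kappa R^{-1}\|b\|_1$ for $b$ of bandwidth $\kappa$. Using (\ref{eq:weights}), we see that the $j$th application of $\delta$ multiplies the weighted norm by at most $C_2(\kappa+2j/R)/R$. Put $z=2C_2|\lambda|/R^2$ and $c_0=1/(4C_2)$, so that $z\le1/(2R)$. The binomial series then gives
\be
\sum_{j\ge0}\frac{|\lambda|^j}{j!}\,m\Big(\kappa+\frac{2j}R\Big)\|\delta^jb\|_1
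\le\frac{m(\kappa)\|b\|_1}{(1-z)^{1+\kappa R/2}}\le2e^{\kappa/2}m(\kappa)\|b\|_1 .
\label{eq:series}
\ee
Applying this in each variable, we find that (\ref{eq:bilinear}) also holds for $e^{\lambda Q}O_\pm[K]e^{-\lambda Q}$, with an additional factor $4e^{(\kappa_1+\kappa_2)/2}$.

The hopping, bias and charging terms in $H$ commute with $Q$. The rest of $H$ is
\be
\frac1{2L^2}\sum_\pm\sum_{q\ne0}v_\pm(q)\rho_\pm(q)\rho_\pm(-q),\qquad
v_\pm(q)=\frac\pi q(1\pm e^{-qd})e^{-q^2/2}.
\ee
We cut $v_\pm$ into pieces $w(q)$, each supported in $|q|\le2\kappa$ and of some size $\Lambda$ on the scale $\kappa$. From $v_-$ we first remove the piece $\pi d\,\varphi(qa)$, which has $\kappa=1/a$ and $\Lambda=a$. (Its $q=0$ term commutes with $Q$ and may be included freely.) We then multiply $v_+$, and what remains of $v_-$, by $\varphi(q/\kappa)-\varphi(2q/\kappa)$, where $\kappa=2^j/a$ and $j$ runs over the integers. The sizes are
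\be
\Lambda_+=\kappa^{-1}e^{-\kappa^2/9},\qquad
\Lambda_-=\min(a^2\kappa,\kappa^{-1})\,e^{-\kappa^2/9}.
\ee
The factor $a^2\kappa$ arises because $v_-(q)-\pi d=O(a^2q)$ for $q\le1/a$. Summing the geometric series on either side of $\kappa=1/a$, we obtain
\be
\sum_{\rm pieces}\Lambda\,m_\pm(\kappa)^2e^{7\kappa}\le Ca .
\label{eq:sum}
\ee
Each piece contributes $\frac12O_\pm[K]$ to $H$, with $K=L^{-2}\sum_qw(q)e^{iq\cdot(x-y)}$. We now bound $(\delta_x+\delta_y)^2K$ in two cases.

First let $\kappa\ge1/R$. Shifting $q$ in the terms produced by $\delta_y$ gives
\be
(\delta_x+\delta_y)^2K=-\frac{4R^4}{L^6}\sum_{k,p,q}\varphi(kR)\varphi(pR)\,M(k,p,q)\,
e^{i(k+p)\cdot x+iq\cdot(x-y)},
\label{eq:dd}
\ee
where
\begin{align}
M&=[s(p,q+k)-s(p,q)]\,F(k,q)+s(p,q)\,[F(k,q)-F(k,q+p)],\\
F(k,q)&=s(k,q)\,[w(q)-w(q+k)].
\end{align}
The differences in these expressions are the effect of translation invariance. Write each of them as the integral of a derivative, and assign the scales $1/R$, $1/R$, $\kappa$ to $k$, $p$, $q$. The factors $s(k,q)$ and $s(p,q)$ are then of order $\kappa/R$, and $s(p,q+k)-s(p,q)$ is of order $R^{-2}$. Each difference of $w$ or of $F$ supplies a factor $1/(\kappa R)$. Thus $F$ is of order $\Lambda R^{-2}$ and $M$ of order $\Lambda R^{-4}$. Differentiating the sines in the scaled variables costs only powers of $1+\kappa$, and $(1+\kappa)^n\le C_ne^\kappa$. So $R^4\varphi\varphi M$ has size $\Lambda e^\kappa$, and (\ref{eq:poisson}) bounds (\ref{eq:dd}) by $C\Lambda e^\kappa\zeta_{1/R}(x)^2\zeta_\kappa(x-y)$. Both bandwidths are at most $6\kappa$. Integrating, we have
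\be
\|(\delta_x+\delta_y)^2K\|_*\le C\Lambda\,m_\pm(\kappa)^2e^\kappa R^{-2}.
\label{eq:piece}
\ee

Now let $\kappa<1/R$. Here no cancellation is needed, and we treat the three terms separately. The kernel $\delta_x^2K$ is given by (\ref{eq:dd}) with $M=s(k,q)s(p,q+k)w(q)$, which is of order $\Lambda\kappa R^{-3}$. Hence $\|\delta_x^2K\|_1\le C\Lambda(\kappa R)R^{-2}$, with bandwidths $6/R$ and $2\kappa$. The same holds for $\delta_y^2K$ with the variables exchanged. For $\delta_x\delta_yK$ we have $M=-s(k,q)s(p,q)w(q)$, and $e^{ip\cdot x}$ is replaced by $e^{ip\cdot y}$. Hence $\|\delta_x\delta_yK\|_1\le C\Lambda(\kappa R)^2R^{-2}$, with both bandwidths $6/R$. By (\ref{eq:weights}), $m(6/R)\le Cm(\kappa)/(\kappa R)$. Each of the three terms therefore obeys the bound (\ref{eq:piece}).

In both cases, conjugation by $e^{\lambda Q}$ costs at most a factor $Ce^{6\kappa}$. Combining (\ref{eq:bilinear}), (\ref{eq:piece}) and (\ref{eq:sum}) proves (\ref{eq:comm}).

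\section{Charge Fluctuations}

In this section we show that $\Gamma\le C$ whenever $T\le1/a$. A small susceptibility and a small double commutator together imply small fluctuations, as is familiar in equilibrium \cite{dls}. We need this in an arbitrary state $\sigma$. To get it, we measure $Q$ with a Gaussian error of variance $\Delta$ and apply (\ref{eq:static}) to the outcome. Let
\be
M_y=(2\pi\Delta)^{-1/4}e^{-(Q-y)^2/4\Delta},\qquad
p(y)=\Tr M_y^2\sigma,\qquad \sigma_y=M_y\sigma M_y/p(y).
\ee
We have $\int p(y)\,y\langle Q\rangle_{\sigma_y}dy=\langle Q^2\rangle_\sigma$ and $\int p(y)\,y^2dy=\langle Q^2\rangle_\sigma+\Delta$. Using (\ref{eq:static}) for $\sigma_y$ with $h=y/\chi$, we find
\be
\int p(y)\Phi(\sigma_y)\,dy\ge\frac{\langle Q^2\rangle_\sigma-\Delta}{2\chi}.
\label{eq:lower}
\ee

For an upper bound on the left side, consider first the energy. The averaged state $\int M_y\sigma M_y\,dy$ equals the average of $\sigma^\alpha=e^{-i\alpha Q}\sigma e^{i\alpha Q}$ over a centered Gaussian variable $\alpha$ of variance $1/(4\Delta)$. The entropy of $\sigma^\alpha$ does not depend on $\alpha$. So (\ref{eq:comm}), at $\lambda=0$, gives
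\be
\frac{d^2}{d\alpha^2}B(\sigma^\alpha)\le\Omega^2B(\sigma^\alpha),\qquad \Omega^2=C_1\Gamma a^2/R^2 .
\ee
The even part of $B(\sigma^\alpha)$ is consequently at most $B(\sigma)\cosh\Omega\alpha$. The Gaussian average of $\Phi(\sigma^\alpha)$ is then at most $a^{-1}B(\sigma)e^{\Omega^2/8\Delta}$.

Next consider the entropy. The states $\sigma^{1/2}M_y^2\sigma^{1/2}/p(y)$ have the same spectra as the $\sigma_y$, and they average to $\sigma$. Thus $S(\sigma)-\int p(y)S(\sigma_y)dy$ is their Holevo information. Expand $M_y^2$ in the spectral projections of $Q$. This shows that the ensemble can be prepared by drawing an eigenvalue of $Q$, preparing a state which depends only on that eigenvalue, and adding Gaussian noise to the eigenvalue to obtain $y$. By the monotonicity of relative entropy \cite{nc}, the Holevo information is at most the classical mutual information between the eigenvalue and $y$. This in turn is at most the capacity of a Gaussian channel \cite{ct}, $\frac12\ln(1+\langle Q^2\rangle_\sigma/\Delta)$. Altogether,
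\be
\int p(y)\Phi(\sigma_y)\,dy\le\frac{B(\sigma)}a\,e^{\Omega^2/8\Delta}+\frac{T\langle Q^2\rangle_\sigma}{2\Delta}.
\label{eq:upper}
\ee

We choose $\Delta=\Omega^2+2\chi T$. Comparing (\ref{eq:lower}) with (\ref{eq:upper}), and using $T\le1/a$ and $B\ge1$, we get
\be
\langle Q^2\rangle_\sigma\le\left(2\Omega^2+12\chi/a\right)B(\sigma).
\ee
With $\kappa=1/R$, this reads
\be
\frac{\langle n^+_\kappa(x_0)^2\rangle_\sigma}{(\kappa a)^2B(\sigma)}\le\frac{2C_1\Gamma}{R^4}+\frac{12C_0}{Ra^3}.
\ee
Take a constant $R_0\ge1$ with $R_0^4\ge4C_1$. For $R\ge R_0a$ the right side is at most $\Gamma/2+12C_0$. For $a\le R\le R_0a$ the left side is at most $CR_0^2$, by (\ref{eq:pauli}). Since $x_0$ and $\sigma$ are arbitrary,
\be
\Gamma\le\max\{1,\;CR_0^2,\;\Gamma/2+12C_0\}.
\ee
As $\Gamma$ is finite, it is bounded by a numerical constant.

\section{Complex Gauge Transformation}

We now remove the added electron's charge by a gauge transformation with an imaginary phase. For any time $\tau_1$,
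\be
e^{-\tau_1H}\psi^\dag e^{-\tau_1H}=
\left(e^{-\tau_1H}e^{\lambda Q}\right)c^\dag(e^{-\lambda\Theta}g)\left(e^{-\lambda Q}e^{-\tau_1H}\right).
\label{eq:gauge}
\ee
The middle factor is exponentially small in $\lambda$, and the outer factors contain the cost. We take $a\le R\le L/20$, $0\le\lambda\le c_0R$, and $a\le\tau_1\le\beta/4$. In particular $T\le1/a$.

The norm of the middle factor is $\|e^{-\lambda\Theta}g\|$. To bound it, write $\Pi_{x_0}=\Op(b)$. Cut the Fourier coefficients of $b$ with $\varphi(q)$ and with $\varphi(q/\kappa)-\varphi(2q/\kappa)$, where $\kappa=2,4,\ldots$. By (\ref{eq:poisson}) the parts have $L^1$ norms at most $Ce^{-\kappa^2/20}$, and their bandwidths are $2\kappa$. Equations (\ref{eq:bern}) and (\ref{eq:series}), with the weight $m_-$, then give
\be
\|e^{\lambda\Theta}g\|\,\|e^{-\lambda\Theta}g\|=\|e^{\lambda\Theta}\Pi_{x_0}e^{-\lambda\Theta}\|_1\le C .
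\ee
By Jensen's inequality, $\|e^{\lambda\Theta}g\|\ge\|g\|e^{\lambda\bar\Theta}$, where $\bar\Theta=\tr(\Pi_{x_0}\Theta)/\tr\Pi_{x_0}$. For $|k|\le2$, the quantity $2\pi e^{-ik\cdot x_0}\tr(\Pi_{x_0}U_k)$ differs from $e^{-k^2/4}$ by at most $\sum_{n\ne0}e^{-|Ln-k|^2/4}$, which is less than $10^{-30}$. Hence $\|g\|\ge c$ and $\bar\Theta\ge\frac13\sum_{k\ne0}|\theta_k|\ge c_1$. In the last step we used $R\le L/20$. Therefore
\be
\|c^\dag(e^{-\lambda\Theta}g)\|\le Ce^{-c_1\lambda}.
\label{eq:gain}
\ee

For the outer factors, we turn the transformation on at a constant rate. The operator $Y(s)=e^{s\lambda Q/\tau_1}e^{-sH}$ obeys $dY/ds=-\tilde H(s)Y$, with
\be
\tilde H(s)=e^{s\lambda Q/\tau_1}He^{-s\lambda Q/\tau_1}-\frac\lambda{\tau_1}Q .
\ee
Let $H'(s)$ be the Hermitian part of $\tilde H(s)$, for $0\le s\le\tau_1$. The Hermitian part of the first term is even in $\lambda$, so its Taylor expansion about $H$ has no linear term. The second order remainder is bounded by (\ref{eq:comm}). Thus
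\be
\langle H'(s)\rangle_\sigma-TS(\sigma)+T\ln Z\ \ge\
\Phi(\sigma)-C_3\frac{a\lambda^2}{R^2}\left[1+a\Phi(\sigma)\right]-\frac\lambda{\tau_1}\langle Q\rangle_\sigma .
\ee
Suppose that $C_3a^2\lambda^2/R^2\le1/2$. Then at least $\Phi/2$ remains on the right, and we can use (\ref{eq:static}) with $h=2\lambda/\tau_1$. Minimizing over $\sigma$ gives
\be
\Tr e^{-\beta H'(s)}\le Ze^{\beta\gamma},\qquad
\gamma=\lambda^2\left(\frac{C_3a}{R^2}+\frac{C_0R}{\tau_1^2}\right).
\ee
By the Trotter formula, $Y(\tau_1)$ is the limit of a product of $n$ factors $e^{-\varepsilon H'(s_i)}$, with $\varepsilon=\tau_1/n$, separated by unitary operators. In the Schatten norms $\|X\|_p=(\Tr|X|^p)^{1/p}$, each factor satisfies $\|e^{-\varepsilon H'}\|_{\beta/\varepsilon}\le Z^{\varepsilon/\beta}e^{\varepsilon\gamma}$. H\"older's inequality therefore gives
\be
\|e^{\pm\lambda Q}e^{-\tau_1H}\|_{\beta/\tau_1}\le Z^{\tau_1/\beta}e^{\gamma\tau_1},
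\label{eq:cost}
\ee
the argument being the same for both signs.

It remains to choose the parameters. For $\xi\ge1$ we set
\be
\tau_1=a\xi^3,\qquad R=a\xi^2,\qquad \lambda=\eta\xi .
\ee
Then $\gamma\tau_1=(C_0+C_3)\eta^2\xi$. We fix the constant $\eta$ so small that $\eta\le c_0$, $C_3\eta^2\le1/2$, and $2(C_0+C_3)\eta\le c_1/2$. Inserting (\ref{eq:gain}) and (\ref{eq:cost}) in (\ref{eq:gauge}), we arrive at
\be
\|e^{-\tau_1H}\psi^\dag e^{-\tau_1H}\|_{\beta/2\tau_1}\le CZ^{2\tau_1/\beta}e^{-c_2\xi},
\label{eq:key}
\ee
with $c_2=c_1\eta/2$. This holds whenever $\xi\ge1$, $4a\xi^3\le\beta$ and $20a\xi^2\le L$. Taking the adjoint gives the same bound for $\psi$.

The three results now follow. In each case we specify $\xi$; if it is less than one, the result is trivial because $\|g\|\le C$.

From (\ref{eq:G}), $ZG^+(\tau)=\|e^{-\tau H/2}\psi^\dag e^{-(\beta-\tau)H/2}\|_2^2$. For $2\tau_1\le\tau\le\beta/2$ we split $e^{-\tau_1H}$ off each exponential. H\"older's inequality and (\ref{eq:key}) then give $G^+(\tau)\le Ce^{-2c_2\xi}$, and likewise for $G^-$. The choice $\xi=\min\{(\tau/2a)^{1/3},(L/20a)^{1/2}\}$ proves (\ref{eq:main1}).

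Since $A\ge0$, we also have $N(\omega)\le2e^{\omega\tau}[G^+(\tau)+G^-(\tau)]$. Take $\tau=2a\xi^3$, with
\be
\xi=\min\left\{(c_2/2a\omega)^{1/2},\;(\beta/4a)^{1/3},\;(L/20a)^{1/2}\right\}.
\ee
Then $\omega\tau\le c_2\xi$, which proves (\ref{eq:main2}).

Finally, let $\beta\to\infty$ in (\ref{eq:key}) at fixed $L$. The Schatten norm becomes the operator norm, and we find $\|P_\omega\psi^\dag P_\omega\|\le Ce^{2\omega\tau_1-c_2\xi}$. The choice $\xi=\min\{(c_2/4a\omega)^{1/2},(L/20a)^{1/2}\}$ proves (\ref{eq:main3}).

\section{Tunnelling Current}

We take the thermodynamic limit first, and absorb $e$ into the bias $V$. Consider a weak contact between one layer and a metallic probe with a constant density of states. To lowest order in the contact, the current is
\be
I(V)=I_0\int dE\,A(E)\left[n_F(E-V)-n_F(E)\right].
\ee
At $T=0$ its magnitude is at most $I_0N(|V|)$. At $T>0$ we use $-n_F'(E)\le\beta/[4\cosh(\beta E/2)]$, which shows that the zero bias conductance is at most $\frac12I_0\beta G^+(\beta/2)$. Hence
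\begin{align}
|I(V)|&\le CI_0\,e^{-c(E_d/|V|)^{1/2}} && (T=0),\\
\left.\frac{dI}{dV}\right|_{V=0}&\le\frac{CI_0}{E_d}\,e^{-c(E_d/T)^{1/3}} && (T>0).
\end{align}

The current between the layers was computed in \cite{lidsky} from the convolution of two spectral functions. At $T=0$, and up to a constant factor, the current per unit area in that approximation is $I_{12}(V)=\int_0^VdE\,A_1(E-V)A_2(E)$. Inserting the exact spectral functions of the two layers, we obtain
\be
\int_0^VI_{12}(V')\,dV'\le N_1(V)N_2(V)\le Ce^{-c(E_d/V)^{1/2}}.
\label{eq:bubble}
\ee
This excludes the law $V/\ln^2V$ found in \cite{lidsky}, and every other power law, at any finite $d$.

We stress that (\ref{eq:bubble}) omits vertex corrections. No such bound can hold for the full interlayer current at all $d$. At $d=0$, in the absence of hopping, bias and capacitance, the operator $\sum_mc^\dag_{1m}c_{2m}$ is conserved, so that its spectral weight lies entirely at zero energy. A zero bias peak is indeed observed at small $d$ \cite{spielman}. What (\ref{eq:bubble}) shows is that any interlayer current exceeding the bound must come from correlations between the electron and the hole it leaves behind.

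\section{Conclusion}

The clean Coulomb bilayer in the lowest Landau level, at total filling one, has a pseudogap in its electron density of states at every layer separation. The low energy weight vanishes at least as fast as $\exp(-c\sqrt{E_d/\omega})$, whatever the ground state may be. For this system the question raised in \cite{lidsky} is settled. The metallic density of states given by perturbation theory is not the true one, and traps in the barrier are not needed to suppress it. At large $d$ the scale $E_d\sim1/d$ lies far above the predicted pairing gap \cite{bmn}. The bound thus also constrains the range of energies in which the layers are expected to behave as composite fermion metals.

Our result is an upper bound, and we have not evaluated its constants. It is compatible with a true gap, and with the faster decay $\exp(-\omega_0/\omega)$ proposed in \cite{he,kw}, but it proves neither. Its exponent coincides with that of the elastic medium of \cite{cv}, which has the same two properties that we have used: a susceptibility proportional to $q$, and a $q^4$ sum rule. We therefore expect that a stronger bound would require information which distinguishes a liquid from a solid.

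The second layer was needed only for (\ref{eq:static}). Suppose that an isolated layer, at any filling, obeys that inequality with some $C_0$ for all $R\ge\ell$. Then the remaining steps give the same results with $a=\ell$ and with constants depending on $C_0$. For two uncorrelated layers of this kind there are no vertex corrections, and (\ref{eq:bubble}) would bound the full current to lowest order in the tunnelling. We have not proved (\ref{eq:static}) for an isolated layer, nor in the presence of Landau level mixing or partial spin polarization.

\end{document}
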